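\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\eps{\varepsilon}

\title[Long properly coloured cycles]{A short proof of Lo's theorem on long properly coloured cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that each vertex of an edge-coloured graph on $n$ vertices meets edges of at least $d$ different colours.
Lo proved that if $d \ge (1/2+\eps)n$ and $n$ is large in terms of $\eps>0$, then the graph has a properly coloured cycle of length at least $\min\{\lfloor 3d/2 \rfloor, n\}$.
We give a short, self-contained proof of this theorem, based on a random walk and on one switching lemma for linear forests.
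\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an \emph{edge-coloured graph}, that is, a simple graph in which each edge $uv$ carries a colour $c(uv)$.
A subgraph is \emph{properly coloured} if its edges at any one vertex have different colours.
The \emph{colour degree} of a vertex counts the colours on the edges at that vertex, and $\delta^c(G)$ denotes the smallest colour degree in~$G$.

The structure of graphs with no properly coloured cycle was described by Grossman and H\"aggkvist~\cite{GH} for two colours and by Yeo~\cite{Yeo} in general.
Wang and Li~\cite{WL} studied the lengths of the paths and cycles that a large colour degree forces.
Sharpening their result, Lo~\cite{LoPaths} showed that $\delta^c(G) \ge d \ge 2$ forces a properly coloured path of length $2d$ or a properly coloured cycle longer than~$d$.
He conjectured that if $G$ is also connected and has no properly coloured Hamilton cycle, then it has a properly coloured path of length $\lfloor 3d/2 \rfloor$.

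The factor $3/2$ comes from the following construction in~\cite{LoPaths}.
Take a clique $X$ on $d$ vertices whose edges have different colours, and a non-empty independent set~$Y$.
Give each $x \in X$ a new colour of its own, and use it to join $x$ to all of~$Y$.
Every vertex has colour degree~$d$.
On a properly coloured cycle, a vertex of $X$ has at most one neighbour in $Y$, while a vertex of $Y$ has two in~$X$.
So the cycle has at most $3d/2$ vertices.

After determining the threshold for properly coloured Hamilton cycles asymptotically in~\cite{LoDirac}, Lo showed that this construction is optimal for dense graphs.

\begin{theorem}[Lo~\cite{LoLong}] \label{thm:main}
Let $\eps>0$ and let $n$ be sufficiently large in terms of~$\eps$.
If $G$ is an edge-coloured graph on $n$ vertices and $\delta^c(G) \ge (1/2+\eps)n$, then $G$ has a properly coloured cycle of length at least $\min\{\lfloor 3\delta^c(G)/2 \rfloor, n\}$.
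\end{theorem}

Recently Han, Li and Ning~\cite{HLN} proved Lo's conjecture by a detailed analysis of a cycle with an attached path.
They obtain a properly coloured Hamilton cycle whenever $\delta^c(G) \ge 2n/3$ and $n \ge 3$.
For smaller colour degree, their theorem gives a path rather than a cycle.

In this paper we give a short proof of Theorem~\ref{thm:main} in its whole range.
We keep the division of~\cite{LoLong} into an extremal case, an absorbing cycle and a path cover, and simplify each part.
The main change is to study forests with many paths, so that a spare path is always available to repair a switch.
One switching lemma then replaces the analysis of $1$-path-cycles and the induction on the colour degree in~\cite{LoLong}.
The same lemma supplies the exact count for the extremal case, which no longer splits into subcases.
Finally, the connections for the absorbing cycle come from two random walks.
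We use only Hall's theorem, the Chernoff bound and the existence of a stationary distribution for a finite Markov chain.

\section{Notation and sketch proof}

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of~$G$, and $G \setminus W$ for the graph left after deleting a vertex set~$W$.
Note that $\delta^c(G \setminus W) \ge \delta^c(G) - |W|$.
A \emph{linear forest} is a graph whose components are paths, where a single vertex counts as a path.
The letters $d$, $k$ and $s$ denote positive integers.
By $a \ll b$ we mean that $a>0$ is sufficiently small in terms of~$b$.

\subsection{Sketch proof of Theorem~\ref{thm:main}}

Call an edge-coloured graph $G$ on $n$ vertices \emph{$(d,\eta)$-extremal} if it has a matching $M$, a vertex set $Y$ disjoint from $V(M)$, and a bipartite subgraph $H$ with classes $V(M)$ and $Y$ such that
\begin{enumerate}[label={\rm(A\arabic*)}]
\item \label{A1} $|M|, |Y| \ge d/2 - \eta n$, where $|M|$ counts edges;
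\item \label{A2} each vertex of $H$ is adjacent in $H$ to all but at most $\eta n$ vertices of the other class;
\item \label{A3} the edges of $H$ at any $y \in Y$ have different colours, whereas those at any $x \in V(M)$ share one colour, which is not the colour of the edge of $M$ at~$x$.
\end{enumerate}
Section~\ref{sec:extremal} deals with such graphs.

\begin{lemma} \label{lma:extremal}
Let $1/n \ll \eta \ll \eps < 1/2$.
If $G$ is a $(d,\eta)$-extremal graph on $n$ vertices with $\delta^c(G) \ge d \ge (1/2+\eps)n$, then $G$ has a properly coloured cycle of length $\min\{\lfloor 3d/2 \rfloor, n\}$.
\end{lemma}

A cycle alternating between edges of $M$ and vertices of $Y$ is nearly long enough.
The shortfall is made up by applying the next lemma to $G \setminus V(M)$.

\begin{lemma} \label{lma:forest}
If $\delta^c(G) \ge s$ and $|G| \ge 100s$, then $G$ has a properly coloured linear forest with $\lfloor 3s/2 \rfloor$ edges.
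\end{lemma}

For the remaining graphs we use, as in~\cite{LoDirac,LoLong}, the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.
Section~\ref{sec:absorb} provides the absorbing cycle.

\begin{lemma} \label{lma:absorb}
Let $1/n \ll \eps < 1/2$, and let $G$ have $n$ vertices and $\delta^c(G) \ge (1/2+\eps)n$.
Then $G$ has a properly coloured cycle $C$ with $|C| \le n^{2/3}$ and the following property.
For every properly coloured linear forest $F$ in $G \setminus V(C)$ with at most $\sqrt n$ components, some properly coloured cycle has vertex set $V(C) \cup V(F)$.
\end{lemma}

The last lemma supplies the forest.
It is proved together with Lemma~\ref{lma:forest} in Section~\ref{sec:forests}, which does not depend on Sections~\ref{sec:extremal} and~\ref{sec:absorb}.

\begin{lemma} \label{lma:cover}
Let $1/n \ll \eta < 1$, and let $G$ have $n$ vertices and $\delta^c(G) \ge d$.
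Then $G$ is $(d,\eta)$-extremal, or it has a properly coloured linear forest with at most $\sqrt n$ components and at least $\min\{3d/2 + n^{2/3}, n\}$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1/n \ll \eta \ll \eps<1/2$ and $d := \delta^c(G)$.
Take $C$ from Lemma~\ref{lma:absorb}, and apply Lemma~\ref{lma:cover} to $G' := G \setminus V(C)$ with $d' := d - |C|$.
If $G'$ is $(d',\eta)$-extremal, then $G$ is $(d,2\eta)$-extremal and Lemma~\ref{lma:extremal} applies.
Otherwise $C$ absorbs the forest from Lemma~\ref{lma:cover}.
Since $|G'|^{2/3} \ge |C|/2$, the resulting cycle has length at least
\[
|C| + \min\{3d'/2 + |G'|^{2/3}, |G'|\} \ge \min\{3d/2, n\}. \qedhere
\]
\end{proof}

\section{Extremal case} \label{sec:extremal}

\begin{proof}[Proof of Lemma~\ref{lma:extremal}]
After shrinking $M$ and $Y$, we have $|M| = |Y| = r := \lceil d/2 - \eta n \rceil$.
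Put $X := V(M)$, $s := d - 2r$ and $\ell := \min\{\lfloor 3d/2 \rfloor, n\}$.
Then $1 \le s \le 2\eta n$ and $0 \le \ell - 3r \le \lfloor 3s/2 \rfloor$.

The graph $G \setminus X$ has minimum colour degree at least $s$ and at least $r \ge 100s$ vertices.
By Lemma~\ref{lma:forest}, it has a properly coloured linear forest with exactly $\ell - 3r$ edges and at most $6\eta n$ vertices.
Add further vertices of $G \setminus X$ as isolated vertices, taking those of $Y$ first, until the forest has $\ell - 2r$ vertices.
The resulting forest $L$ has $r$ components.
All but $q \le 6\eta n$ of them are single vertices of $Y$, which we call \emph{spare}.
It suffices to find a properly coloured cycle on $X \cup V(L)$.

An \emph{$M$-path} is a properly coloured path whose first and last edges lie in~$M$; a single edge of $M$ is allowed.
We greedily extend the $q$ other components of $L$ at both ends to disjoint $M$-paths.
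Every vertex $v$ sends to $X \cup Y$ edges of at least
\begin{equation} \label{eqn:colours}
d - (n - 3r) - r \ge 2\eps n - 2\eta n
\end{equation}
different colours that do not appear on~$M$.
Our greedy steps, together with the non-spare vertices of $Y$, will use up at most $100 \eta n$ vertices of $X \cup Y$.
So a path ending at $v$ can always be extended properly by such an edge $vw$, where $w$ is an unused spare vertex or lies in an unused edge of~$M$.
If $w \in X$, continue along the edge of $M$ at~$w$.
If $w \in Y$, then by \ref{A2} and~\ref{A3} we can continue properly along an edge of $H$ and then an unused edge of~$M$.

Suppose that these extensions use $j \le 2q$ spare vertices.
Counting the unused edges of $M$, we now have $r-q$ disjoint $M$-paths, and $t := r-q-j$ spare vertices remain.
A vertex $v \in X$ sends at most $\eta n + 1$ colours to $Y$, by \ref{A2} and~\ref{A3}.
For such $v$, the bound~\eqref{eqn:colours} therefore lets us choose $w \in X$.
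In this way we join $j$ pairs of unused edges of $M$, leaving exactly $t$ $M$-paths.

List these paths cyclically, with the $i$th running from $a_i$ to~$b_i$.
Join an index $i$ to a remaining spare vertex $y$ if $b_iy, ya_{i+1} \in E(H)$.
By~\ref{A2}, this bipartite graph has minimum degree at least $t - 2\eta n \ge t/2$, so Hall's theorem gives a perfect matching.
Placing each spare vertex in the gap matched to it yields a cycle on $X \cup V(L)$, which is properly coloured by~\ref{A3}.
\end{proof}

\section{Absorbing cycles} \label{sec:absorb}

Throughout this section $G$ is as in Lemma~\ref{lma:absorb}, $d := \delta^c(G)$ and $h := \lceil \eps^{-2} \rceil$.
For each vertex $u$, fix a set $N^+(u)$ of $d$ neighbours joined to $u$ in different colours, and write $u \to v$ if $v \in N^+(u)$.
Any two of these sets share at least $2\eps n$ vertices.

\begin{lemma} \label{lma:connect}
Let $x,y$ be distinct vertices, let $c_x,c_y$ be colours, and let $U$ be a set of at most $n^{2/3}$ vertices.
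There is a properly coloured path from $x$ to $y$ with $2h$ interior vertices, none in $U$, whose first edge avoids the colour $c_x$ and whose last edge avoids~$c_y$.
\end{lemma}

\begin{proof}
Consider the random walk that moves from $u$ to a uniformly random vertex of $N^+(u)$, and let $\pi$ be a stationary distribution.
If $u$ and $v$ are drawn independently from $\pi$, then
\[
\mathbb{P}(u \to v) = \sum_{b} \pi(b) \sum_{a \colon a \to b} \pi(a) = d \sum_b \pi(b)^2 \ge \frac dn \ge \frac12 + \eps .
\]
By symmetry, both $u \to v$ and $v \to u$ hold with probability at least $2\eps$.

Since any two sets $N^+(\cdot)$ share at least $2\eps d$ vertices, two copies of the walk can be coupled so that they meet with probability at least $2\eps$ at each step and then stay together.
(This is Doeblin's classical coupling.)
Hence, from any starting vertex, the distribution after $h$ steps is within total variation distance $(1-2\eps)^h \le \eps/2$ of~$\pi$.
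Now run independent walks $x x_1 \dots x_h$ and $y y_1 \dots y_h$.
With probability at least $\eps$, both $x_h \to y_h$ and $y_h \to x_h$.

Reveal the $2h$ steps one at a time.
A step fails if it lands in $U \cup \{x,y\}$ or on an earlier vertex of either walk, or if it repeats the colour of the preceding step of its walk (taken to be $c_x$ or $c_y$ initially).
Each step fails with probability at most $(|U|+2h+3)/d$.
Next, given the first walk, at most one $w \in N^+(x_h)$ has $c(x_hw) = c(x_{h-1}x_h)$, and $y_h$ is this vertex with probability at most $1/d$.
The same holds with the walks exchanged.
These bad events have total probability less than $\eps$, so with positive probability $x x_1 \dots x_h y_h \dots y_1 y$ is the required path.
\end{proof}

We use the four-vertex absorbers of~\cite{LoDirac}.

\begin{proof}[Proof of Lemma~\ref{lma:absorb}]
For vertices $u$ and $v$, possibly equal, a \emph{$(u,v)$-absorber} is a properly coloured path $z_1z_2z_3z_4$ with
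\[
u \to z_2, \qquad v \to z_3, \qquad c(z_1z_2) \ne c(z_2u), \qquad c(vz_3) \ne c(z_3z_4).
\]
There are $d$ choices for $z_2$, then at least $2\eps n$ for $z_3 \in N^+(z_2) \cap N^+(v)$, and then at least $d-3 \ge n/2$ for each of $z_1$ and~$z_4$.
So there are at least $\eps n^4/4$ such absorbers.

Choose $t := \lceil n^{3/5} \rceil$ sequences of four distinct vertices in turn, each uniformly among those disjoint from the earlier ones.
Whatever the earlier choices, the next is a $(u,v)$-absorber with probability at least $\eps/4 - 16t/n \ge \eps/5$.
By the Chernoff bound, the probability of getting fewer than $\eps t/10$ of them is at most $e^{-\eps t/40} < n^{-2}$.
So we can fix a choice in which every pair $(u,v)$ has at least $\eps t/10 \ge \sqrt n + 2$ absorbers.
Discard the sequences that are not properly coloured paths.
Using Lemma~\ref{lma:connect} repeatedly, join the others into a properly coloured cycle $C$ with $|C| \le (2h+4)t \le n^{2/3}$.

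Let $P$ be a component of $F$, running from $u$ to~$v$.
Given a chosen $(u,v)$-absorber, replace its edge $z_2z_3$ by $z_2Pz_3$.
Colours can clash only at $u$ or~$v$.
The edges from $u$ to $N^+(u)$ have different colours, and likewise for $v$, so a clash occurs for at most two of the chosen absorbers (and for none if $u=v$).
Thus each component of $F$ can be inserted into an absorber of its own.
\end{proof}

\section{Properly coloured linear forests} \label{sec:forests}

The switches in this section are rotations in the sense of P\'osa~\cite{Posa}.
The averaging in Lemma~\ref{lma:count} goes back to Lo's proof of his $2$-factor theorem~\cite{LoDirac}.
Similar counts, and a similar treatment of chords that close a cycle, appear in~\cite{HLN}.

Let $\delta^c(G) \ge d$.
A properly coloured linear forest in $G$ is \emph{$k$-maximum} if it has at most $k$ components and, subject to this, as many vertices as possible.
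Fix such a forest $F$, and suppose that $|F| < |G|$.
An outside vertex can always be added as a new component, so
\begin{equation} \label{eqn:max}
\text{every properly coloured linear forest on $V(F)$ has at least $k$ components.}
\end{equation}
In particular $e(F) = |F| - k$.

Give each vertex of $F$ two \emph{ports}.
Let each edge of $F$ \emph{occupy} one port at each of its ends, with different edges occupying different ports.
The two ports occupied by an edge are \emph{mates}.
The remaining $2k$ ports, two on each component, are \emph{free}.
A port at $u$ \emph{accepts} an edge $uv$ of $G$ unless the other port at $u$ is occupied by an edge of colour $c(uv)$.
Thus every port accepts at least $d-1$ edges, and every edge at $u$ is accepted by some port at~$u$.
Ports at $u$ and $v$ are \emph{linked} if $uv$ is an edge that both accept.

A port is \emph{popular} if it is linked to at least seven free ports.
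These lie on at least four components, which we call its \emph{helpers}.
A popular port is not free, as otherwise we could join two components, contrary to~\eqref{eqn:max}.
Let $X$ be the set of vertices that have a popular port.

A port is \emph{open} if it is free or its mate is popular.
We can make an open port free as follows.
If it is at $y$ and has a mate at $x$, delete $xy$, and attach to $x$ a helper of the mate, other than the component containing $x$, by the linking edge.
If it is already free, do nothing.
We call this \emph{releasing} the port.
The result is again a $k$-maximum forest on $V(F)$.

\begin{lemma} \label{lma:switch}
Every edge accepted by an open port has both ends in $V(F)$.
If open ports at $y$ and $y'$ are linked, then
\begin{enumerate}[label={\rm(\alph*)}]
\item \label{Sa} they have mates, and these lie at the same vertex; or
\item \label{Sb} $y$ and $y'$ are the ends of a component $Q$ of $F \setminus X$ with $|Q| \ge 3$.
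\end{enumerate}
In particular, each open port is linked to at most two open ports.
\end{lemma}

\begin{proof}
If an open port accepted an edge leaving $V(F)$, we could release the port and add this edge, obtaining a larger forest with $k$ components.

Now take linked open ports at $y$ and $y'$ for which \ref{Sa} fails.
Suppose that $yy' \in E(F)$.
Both ports accept this edge, so it occupies both, and hence both are popular.
Deleting $yy'$ and attaching two other components as helpers at $y$ and $y'$ contradicts~\eqref{eqn:max}.

So $yy' \notin E(F)$, and the two ports and their mates (where these exist) lie at distinct vertices.
Release both ports, using distinct helpers that contain neither $y$ nor $y'$, and add the edge~$yy'$.
This gives a properly coloured graph on $V(F)$ with maximum degree at most two and $e(F)+1$ edges.
By~\eqref{eqn:max} it has a cycle, which must consist of $yy'$ and a subpath $Q$ of $F$ that occupies neither of the two ports.

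If some $z \in V(Q)$ had a popular port, we could attach a third helper to~$z$.
We could then delete one of the two cycle edges at $z$, keeping one whose colour differs from that of the new edge.
This again contradicts~\eqref{eqn:max}.
So $Q$ avoids $X$, and since the two ports are open, $Q$ is a component of $F \setminus X$.
This proves~\ref{Sb}.
The edges of $F \setminus X$ occupy no open ports, so each of \ref{Sa} and \ref{Sb} accounts for at most one link at a given open port.
\end{proof}

\begin{lemma} \label{lma:count}
We have $|X| \le 2(e(F)-d)+1$, and there are at most $2(e(F)-d)+5$ popular ports.
\end{lemma}

\begin{proof}
Let $I$ be any set of popular ports.
Put $\theta := 0$ if they lie at distinct vertices, and $\theta := 2$ otherwise.
It suffices to show that $|I| \le 2(e(F)-d)+1+2\theta$.

Let $J$ consist of the free ports and the mates of the ports in~$I$.
Let $V_i$ be the set of vertices with exactly $i$ ports in $J$, so that $|V_1| + 2|V_2| = |J| = |I| + 2k$.
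Say that $u$ \emph{sees} $v$ if $uv$ is an edge accepted by a port of $J$ at~$u$.
A vertex of $V_1$ sees at least $d-1$ vertices, and a vertex of $V_2$ sees all its neighbours.
By Lemma~\ref{lma:switch}, only vertices of $F$ are seen.
Call two vertices \emph{partners} if they see each other; they then satisfy \ref{Sa} or~\ref{Sb}.

A vertex $u$ has at most $\theta$ partners of type~\ref{Sa} and at most one of type~\ref{Sb}.
If it has one of type~\ref{Sb}, then $u \in V_1$, and the neighbour of $u$ on $Q$ lies in $V_0$ and is not seen by~$u$.
Hence $u$ sees at most $|V_0| + \theta$ vertices that are its partners or lie in~$V_0$.
Any other vertex seen by $u$ lies in $V_1$ and does not see~$u$.

If $V_1 = \emptyset$, then any $u \in V_2$ shows that $d \le |V_0| + \theta$.
Otherwise, by averaging, some $u \in V_1$ sees at most $(|V_1|-1)/2$ vertices of $V_1$ that do not see $u$, and so $d - 1 \le |V_0| + \theta + (|V_1|-1)/2$.
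In both cases
\[
d \le |V_0| + \frac{|V_1|+1}2 + \theta = |F| - \frac{|J|-1}2 + \theta = e(F) - \frac{|I|-1}2 + \theta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:forest}]
Let $F$ be a $50s$-maximum forest.
We may assume that $e(F) < 3s/2$, so $|F| < |G|$.
Then $F$ has more than $48s$ isolated vertices and fewer than $3s$ other vertices.
By~\eqref{eqn:max} and Lemma~\ref{lma:switch}, all $G$-neighbours of isolated vertices are among these other vertices.
A vertex of $F \setminus X$ is adjacent to at most $12$ isolated vertices, as each of its ports is linked to at most six free ports.
Since $12 \cdot 3s < 48s$, some isolated vertex has all its neighbours in $X$, and so $|X| \ge s$.
Lemma~\ref{lma:count} with $d=s$ gives $e(F) \ge \lceil (3s-1)/2 \rceil = \lfloor 3s/2 \rfloor$.
\end{proof}

Lemma~\ref{lma:cover} follows by examining when Lemma~\ref{lma:count} is nearly tight.

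\begin{proof}[Proof of Lemma~\ref{lma:cover}]
In this proof \emph{few} means $O(n^{2/3})$, with an absolute implied constant.
\emph{Almost all} means all but few, and $a \approx b$ means $|a-b| = O(n^{2/3})$.

Put $k := \lfloor \sqrt n \rfloor$, and write $f(\beta)$ for the number of free ports linked to a port~$\beta$.
Among the $k$-maximum forests, choose $F$ to maximise
\[
\Phi(F) := \sum_\beta \min\{f(\beta), 7\}.
\]
We may assume that $|F| < \min\{3d/2 + n^{2/3}, n\}$.
By Lemma~\ref{lma:count}, there are at most $d + O(n^{2/3})$ popular ports.

Call an open port \emph{typical} if it is linked to at most $n^{2/3}$ unpopular ports.
By Lemma~\ref{lma:switch}, every open port is linked to ports at $d-1$ or more different vertices.
Hence
\begin{equation} \label{eqn:typical}
\text{a typical port is linked to almost all popular ports.}
\end{equation}

\begin{claim} \label{clm:typical}
We have $|X| \approx d$, and the numbers of popular ports, of open ports and of typical ports are all $\approx d$.
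\end{claim}

\begin{proof}[Proof of claim]
For a component $P$ of $F$, let $w(P)$ count the ports $\beta$ with $f(\beta) \le 8$ that are linked to a free port of~$P$.
Since $\sum_P w(P) \le 16n$, we can fix $P$ with $w(P) + |P| \le 17n/k$.
Let $p$ be a free port of~$P$.
It is typical, so $|X| \ge d - 1 - n^{2/3}$.
This proves the assertions about $X$, popular ports and open ports.

By~\eqref{eqn:typical}, almost all popular ports $\alpha$ are linked to $p$ and lie at an interior vertex of a component other than~$P$.
It suffices to show that the mate $\alpha'$ of any such $\alpha$ is typical.
Suppose that $\alpha'$ is linked to $g$ unpopular ports.
Release $\alpha'$ using the link between $p$ and $\alpha$, and call the new forest~$F'$.
The free ports outside $P$ remain free and accept every edge that they accepted before.
Only two ports can stop accepting an edge, namely the other ports at the vertices of $p$ and~$\alpha$.
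Apart from the terms of $\Phi$ for these two ports, disregarding both free ports of $P$ costs at most $2w(P)$, while the new free port $\alpha'$ gains at least $g-2$.
Therefore
\[
0 \ge \Phi(F') - \Phi(F) \ge (g-2) - 2w(P) - 14,
\]
and so $g \le 34n/k + 16 \le n^{2/3}$.
\end{proof}

Let $S$ be the set of vertices in $X$ that have a typical port, and select one such port at each of them.
By~\eqref{eqn:typical}, each selected port accepts edges to almost all vertices of~$X$.
So all but $O(n^{2/3}|S|)$ pairs of selected ports are linked.
Lemma~\ref{lma:switch} allows at most $|S|$ linked pairs, so $|S| = O(n^{2/3})$.

It follows from Claim~\ref{clm:typical} that few open ports lie in $X$, and that the number of typical ports outside $X$ is $\approx d$.
But there are only $2(|F|-|X|) \le d + O(n^{2/3})$ ports outside~$X$.
So the set $Y$ of vertices of $F \setminus X$ with two typical ports contains almost all vertices of $F \setminus X$, and $|Y| \approx d/2$.

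Call a port \emph{neutral} if it is neither popular nor open.
Every neutral port has a mate, which is also neutral.
Let $X'$ be the set of vertices with one popular port and one neutral port.
Few vertices of $X$ have two popular ports or an open port, so $X'$ contains almost all of~$X$.
As $Y$ has no neutral ports, almost all neutral ports lie in~$X'$.
Hence the edges of $F$ that occupy two neutral ports in $X'$ form a matching $M$ covering almost all of~$X$.
Thus $|M| \approx d/2$.
For $x \in V(M)$, let $c_x$ be the colour of the edge occupying its popular port.
This is not the colour of the edge of $M$ at $x$, and the neutral port at $x$ accepts all edges at $x$ except those of colour~$c_x$.

For each $y \in Y$, fix $d$ edges $yv$ of different colours.
Each is accepted by a typical port at $y$, so $v \in V(F)$, and few of these edges are accepted by an unpopular port at~$v$.
Therefore almost all of them satisfy $v \in V(M)$ and $c(yv) = c_v$.
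Let $H$ consist of the fixed edges with these two properties, over all $y \in Y$.
Then \ref{A3} holds, and each $y \in Y$ is adjacent in $H$ to almost all of $V(M)$.
Consequently only $O(n^{2/3}/\eta)$ vertices of $V(M)$ are non-adjacent in $H$ to more than $\eta n$ vertices of~$Y$.
Remove from $M$ the edges that contain such a vertex, and remove their ends from~$H$.
Now \ref{A1} and \ref{A2} hold as well, so $G$ is $(d,\eta)$-extremal.
\end{proof}

\end{document}
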